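# A monomial proof of the affine highest weight property for equivariant hypertoric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauda, Licata and Manion proved that the equivariant hypertoric convolution algebras are polynomial quasi-hereditary. We give a short proof directly from the generators and relations. Each monomial in the algebra defines a linear program. The monomial is zero if the program is unbounded, and otherwise it factors uniquely through the chamber of the optimal vertex. This gives a triangular basis over any commutative ring, from which the highest weight axioms can be read off. We also recover their computation of Ext groups between standard modules and its comparison with strands algebras.

## 1. Results

### 1.1. Arrangements

We follow [BLPW]. A *polarized arrangement* $\mathcal V=(V,\eta,\xi)$ consists of a $k$-dimensional subspace $V\subset\mathbb R^n$, a translate $V_\eta$ of $V$, and a functional $\xi\in V^*$, such that

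- (a) every point of $V_\eta$ has at most $k$ zero coordinates;
- (b) every extension of $\xi$ to $\mathbb R^n$ has at least $k$ nonzero coefficients.

Fix an extension, so that $\xi$ is a function on $V_\eta$. Condition (a) says that the coordinate hyperplanes cut out a simple arrangement: the coordinates vanishing at a point of $V_\eta$ are linearly independent on $V$.

The *chamber* of $\alpha\in\{\pm1\}^n$ is $\Delta_\alpha=\{x\in V_\eta:\alpha_ix_i\ge0\text{ for all }i\}$. Let $\mathcal F$ be the set of $\alpha$ with $\Delta_\alpha\ne\emptyset$. Let $\mathcal P\subset\mathcal F$ consist of those $\alpha$ for which $\xi$ is bounded above on $\Delta_\alpha$. Write $\alpha^S$ for $\alpha$ with the signs in $S$ reversed, and put $D(\alpha,\beta)=\{i:\alpha_i\neq\beta_i\}$.

A *vertex* is a point $v\in V_\eta$ whose set $b$ of zero coordinates has size $k$. The $x_i$ with $i\in b$ are then affine coordinates on $V_\eta$, so

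$$\xi(x)=\xi(v)-\sum_{i\in b}y_ix_i\qquad(x\in V_\eta),\tag{1}$$

where every $y_i$ is nonzero by (b). Hence exactly one chamber $\Delta_\lambda$ has its $\xi$-maximum at $v$, namely the one with

$$\lambda_i=\operatorname{sgn}y_i\quad(i\in b),\qquad\lambda_i=\operatorname{sgn}v_i\quad(i\notin b).\tag{2}$$

Chambers contain no lines, so on each chamber in $\mathcal P$ the maximum is attained at a vertex, which is unique by (1). Thus $v\mapsto\lambda$ is a bijection from vertices to $\mathcal P$. We write $v=v^\lambda$ and $b=b_\lambda$.

The partial order on $\mathcal P$ is generated by declaring $\lambda<\nu$ when $|b_\lambda\cap b_\nu|=k-1$ and $\xi(v^\lambda)<\xi(v^\nu)$.

### 1.2. The algebra

Let $\Bbbk$ be a commutative ring. Take the quiver with vertex set $\mathcal F$ and an arrow $p(\alpha,\beta)$ whenever $|D(\alpha,\beta)|=1$. Paths compose from left to right. Let $\widehat A$ be its path algebra over $\Bbbk[t_1,\dots,t_n]$, modulo the relations

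$$p(\alpha,\alpha^i)\,p(\alpha^i,\alpha^{ij})=p(\alpha,\alpha^j)\,p(\alpha^j,\alpha^{ij})\quad(i\ne j),\qquad p(\alpha,\alpha^i)\,p(\alpha^i,\alpha)=t_ie_\alpha .$$

These *square* and *loop* relations are imposed whenever all the sign vectors in them lie in $\mathcal F$. Arrows have degree 1 and each $t_i$ has degree 2. The equivariant hypertoric algebra is

$$A=\widetilde A(\mathcal V)=\widehat A\big/(e_\gamma:\gamma\in\mathcal F\setminus\mathcal P).$$

For $\Gamma\subset\mathcal P$, let $A_\Gamma$ be the two-sided ideal generated by the $e_\gamma$ with $\gamma\in\Gamma$. For $\lambda\in\mathcal P$, the *standard module* is

$$M(\lambda)=Ae_\lambda\big/A_{\{\nu\,:\,\nu\not\le\lambda\}}\,e_\lambda .$$

We write $q$ for the upward grading shift, and put

$$X_\lambda=\{\alpha\in\mathcal F:\alpha_i=\lambda_i\text{ for all }i\in b_\lambda\},\qquad R_\lambda=\Bbbk[t_i:i\notin b_\lambda].$$

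Finally, $p_{\alpha\beta}\in e_\alpha\widehat Ae_\beta$ denotes the straight-line path from $\alpha$ to $\beta$, constructed in Lemma 1. It has degree $|D(\alpha,\beta)|$, and $p_{\alpha\alpha}=e_\alpha$.

### 1.3. Statements

**Theorem A.** *For $\lambda\in\mathcal P$, the set $X_\lambda$ lies in $\mathcal P$ and has greatest element $\lambda$. The elements*

$$p_{\alpha\lambda}\,t^s\,p_{\lambda\beta}\qquad(\lambda\in\mathcal P,\ \ \alpha,\beta\in X_\lambda,\ \ t^s\text{ a monomial in }R_\lambda)$$

*form a $\Bbbk$-basis of $A$. Call $\lambda$ the top of such an element. If $\Gamma\subset\mathcal P$ is upward closed, then $A_\Gamma$ is spanned by the basis elements with top in $\Gamma$.*

From this we deduce the main theorem of [LLM], their Theorem 4.3.

**Theorem B.** *For all $\alpha,\beta,\lambda\in\mathcal P$:*

1. *The kernel of $Ae_\beta\to M(\beta)$ has a finite filtration with subquotients $q^{|D(\nu,\beta)|}M(\nu)$, one for each $\nu\neq\beta$ with $\beta\in X_\nu$. All these $\nu$ satisfy $\nu>\beta$.*
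2. *$\operatorname{End}_A(M(\lambda))=R_\lambda$.*
3. *$\operatorname{Hom}_A(Ae_\alpha,M(\lambda))$ is a free $R_\lambda$-module, of rank one if $\alpha\in X_\lambda$ and of rank zero otherwise.*

*Consequently, over any field, the finitely generated graded $A$-modules form a polynomial highest weight category in the sense of Kleshchev [Kl], with poset $(\mathcal P,\le)$ and standard modules $M(\lambda)$. The algebra $A$ is polynomial quasi-hereditary.*

### 1.4. Previous work and what is new

Braden, Licata, Proudfoot and Webster proved that the finite-dimensional specialization of $A$ is quasi-hereditary [BLPW, Theorem 5.23]. Kowalenko and Mautner extended this to Euclidean oriented matroid programs [KM]. The deformation $A$ was studied in [BLPPW].

Theorem B is due to Lauda, Licata and Manion, and theirs is the only proof I know. Its main step, [LLM, Lemma 3.29], maps standard modules onto the layers of a filtration and proves injectivity by computing the graded dimension of the whole algebra. That computation uses:

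- the isomorphism of $A$ with the convolution algebra of the Gale dual arrangement;
- freeness of Stanley–Reisner rings over a linear system of parameters;
- shellings and $h$-vectors of polar polytopes;
- a count of ascending edges.

The new contribution here is Theorem A, which replaces that computation. The maps onto the layers send a basis to a basis, so none of these four ingredients is needed. Sections 2 and 3 give the complete proof of Theorems A and B and use no result from the papers above. Section 4 derives the Gale duality isomorphism and the other principal results of [LLM] as consequences.

Several ideas are borrowed. Straight-line paths and the criterion (4) below come from [BLPW, §3.2], and we reprove what we need. Lemma 2 is the simplex method; compare [BLPW, Lemma 2.11]. Sorting faces by their highest vertex is classical in polytope theory [Z]. Bases of the shape in Theorem A, and their use to produce standard filtrations, are familiar from [KX] and [Br].

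## 2. Proof of Theorem A

**Lemma 1.** *The "monomials" $t^rp_{\alpha\beta}$, for $r\in\mathbb N^n$ and $\alpha,\beta\in\mathcal F$, form a $\Bbbk$-basis of $\widehat A$, and*

$$p_{\alpha\gamma}\,p_{\gamma\beta}=\Big(\prod_{i\,:\,\alpha_i=\beta_i\ne\gamma_i}t_i\Big)\,p_{\alpha\beta}.\tag{3}$$

*Proof.* For $\alpha\in\mathcal F$, the open chamber $\Delta^\circ_\alpha=\{x\in V_\eta:\alpha_ix_i>0\text{ for all }i\}$ is nonempty by simplicity. Walk along a segment from $x\in\Delta_\alpha^\circ$ to $x'\in\Delta_\beta^\circ$. Each sign in $D(\alpha,\beta)$ changes once, and no other sign changes. If several signs change at one point, change them one at a time. All intermediate sign vectors lie in $\mathcal F$, because their chambers contain that point. By the square relations, the resulting element of $\widehat A$ does not depend on how ties are broken.

A small perturbation of $(x,x')$ can only break ties. So this element is locally constant, hence constant, on the convex set $\Delta_\alpha^\circ\times\Delta_\beta^\circ$. Call it $p_{\alpha\beta}$.

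Suppose that $\beta,\beta^i\in\mathcal F$ and $\alpha_i=\beta_i$. A ray from $\Delta_\alpha^\circ$ through the relative interior of the common facet of $\Delta_\beta$ and $\Delta_{\beta^i}$ passes there from $\Delta_\beta^\circ$ into $\Delta_{\beta^i}^\circ$. This gives the first of the identities

$$p_{\alpha\beta}\,p(\beta,\beta^i)=p_{\alpha\beta^i},\qquad p_{\alpha\beta^i}\,p(\beta^i,\beta)=t_i\,p_{\alpha\beta},$$

and the loop relation then gives the second. By induction on the length of a path, the monomials span $\widehat A$.

The assignments $e_\alpha\mapsto E_{\alpha\alpha}$, $p(\alpha,\alpha^i)\mapsto z_iE_{\alpha\alpha^i}$ and $t_i\mapsto z_i^2$ respect the relations. They therefore define a homomorphism from $\widehat A$ to the $\mathcal F\times\mathcal F$ matrices over $\Bbbk[z_1,\dots,z_n]$. It sends $t^rp_{\alpha\beta}$ to $z^{2r}\big(\prod_{i\in D(\alpha,\beta)}z_i\big)E_{\alpha\beta}$. These matrices are linearly independent, and multiplying them gives (3). ∎

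**Lemma 2.** *Let $\alpha\in\mathcal F$ and $J\subset\{1,\dots,n\}$, and put $C=\{\gamma\in\mathcal F:\gamma_i=\alpha_i\text{ for all }i\in J\}$. Then $C\subset\mathcal P$ if and only if some $\lambda\in C\cap\mathcal P$ has $b_\lambda\subset J$. Such a $\lambda$ is unique, and it is the greatest element of $C$.*

*Proof.* The union of the chambers in $C$ is the polyhedron

$$\Omega=\{x\in V_\eta:\alpha_ix_i\ge0\text{ for all }i\in J\}.$$

Suppose $\lambda\in C\cap\mathcal P$ has $b_\lambda\subset J$. By (2), every term $y_ix_i$ in (1) is nonnegative on $\Omega$. So $v^\lambda$ is the unique maximum of $\xi$ on $\Omega$. Hence $C\subset\mathcal P$, and $\lambda$ is unique.

Conversely, suppose $C\subset\mathcal P$, so that $\xi$ is bounded above on $\Omega$. Let $\gamma\in C$. Among the $\lambda\ge\gamma$ with $v^\lambda\in\Omega$, choose a maximal one. It suffices to show that $\lambda\in C$ and $b_\lambda\subset J$, because uniqueness then makes $\lambda$ independent of $\gamma$.

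Suppose some $i\in b_\lambda$ has $i\notin J$ or $\lambda_i\neq\alpha_i$. Leave $v^\lambda$ along the ray on which $\lambda_ix_i<0$ and the other coordinates in $b_\lambda$ remain zero. The ray stays in $\Omega$ at least until a new coordinate vanishes. By (1), $\xi$ increases without bound along the ray, so a new coordinate does vanish. The first point where this happens is a vertex $v^\nu\in\Omega$ with $\nu>\lambda$, contradicting maximality.

Thus $b_\lambda\subset J$, and $\lambda$ agrees with $\alpha$ on $b_\lambda$. For $i\in J\setminus b_\lambda$ we have $\lambda_i=\operatorname{sgn}v^\lambda_i=\alpha_i$, since $v^\lambda\in\Omega$. So $\lambda\in C$. ∎

*Proof of Theorem A.* The assertion about $X_\lambda$ is Lemma 2 with $\alpha=\lambda$ and $J=b_\lambda$.

For a monomial $w=t^rp_{\alpha\beta}$, put

$$J(w)=\{i:\alpha_i=\beta_i\text{ and }r_i=0\},\qquad C(w)=\{\gamma\in\mathcal F:\gamma_i=\alpha_i\text{ for all }i\in J(w)\}.$$

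One can think of $J(w)$ as the set of hyperplanes that $w$ never crosses. By (3), for $\gamma\in\mathcal F$,

$$w=p_{\alpha\gamma}\,t^s\,p_{\gamma\beta}\ \text{ for some }s\in\mathbb N^n\quad\Longleftrightarrow\quad\gamma\in C(w),\tag{4}$$

and $s$ is then unique. So the ideal $\widehat Ae_\gamma\widehat A$ is spanned by the monomials $w$ with $\gamma\in C(w)$. It follows that **the monomials with $C(w)\subset\mathcal P$ form a basis of $A$**.

For such a monomial, $C(w)$ has a greatest element by Lemma 2. Call it the top of $w$. The ideal $A_\Gamma$ is spanned by the basis monomials for which $C(w)$ meets $\Gamma$. When $\Gamma$ is upward closed, these are the ones with top in $\Gamma$.

It remains to list the basis monomials with top $\lambda$. By Lemma 2, they are the monomials $w$ with $\lambda\in C(w)$ and $b_\lambda\subset J(w)$. By (4), the first condition says that $w=p_{\alpha\lambda}t^sp_{\lambda\beta}$. Then (3) gives

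$$J(w)=\{i:\alpha_i=\lambda_i=\beta_i\text{ and }s_i=0\}.$$

So the second condition says exactly that $\alpha,\beta\in X_\lambda$ and $t^s\in R_\lambda$. ∎

## 3. Proof of Theorem B

A basis element of $Ae_\lambda$ with top $\nu$ has $\lambda\in X_\nu$, so $\nu\ge\lambda$. Let $\Gamma$ be any upward closed set that contains every $\nu>\lambda$ but not $\lambda$, for instance $\{\nu:\nu\not\le\lambda\}$. By Theorem A, $A_\Gamma e_\lambda$ is spanned by the basis elements of $Ae_\lambda$ with top different from $\lambda$. So for every such $\Gamma$,

$$M(\lambda)=(A/A_\Gamma)\,e_\lambda=\bigoplus_{\alpha\in X_\lambda}R_\lambda\,p_{\alpha\lambda},\tag{5}$$

and each summand is free of rank one over $R_\lambda$.

Part 3 follows because $\operatorname{Hom}_A(Ae_\alpha,M(\lambda))=e_\alpha M(\lambda)$. Part 2 follows because $\operatorname{End}_A(M(\lambda))^{\rm op}=e_\lambda(A/A_\Gamma)e_\lambda=R_\lambda$.

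For part 1, choose a chain of upward closed sets from $\emptyset$ to $\mathcal P$ that adds one element at a time. Consider a step $\Gamma'=\Gamma\sqcup\{\nu\}$. The layer $A_{\Gamma'}e_\beta/A_\Gamma e_\beta$ is zero if $\beta\notin X_\nu$. If $\beta\in X_\nu$, right multiplication by $p_{\nu\beta}$ defines a module map

$$q^{|D(\nu,\beta)|}M(\nu)\longrightarrow A_{\Gamma'}e_\beta/A_\Gamma e_\beta,\qquad p_{\alpha\nu}t^s\longmapsto p_{\alpha\nu}\,t^s\,p_{\nu\beta}.\tag{6}$$

It takes a basis bijectively to a basis, so it is an isomorphism. The layer for $\nu=\beta$ is the quotient $Ae_\beta\to M(\beta)$. This proves part 1.

Now let $\Bbbk$ be a field. The algebra $A$ is nonnegatively graded and finite as a module over $\Bbbk[t_1,\dots,t_n]$. So it is Noetherian and has finite-dimensional graded pieces, that is, it is Noetherian Laurentian. Since $A_0=\bigoplus_{\lambda\in\mathcal P}\Bbbk e_\lambda$, its graded simple modules are indexed up to shift by $\mathcal P$, with projective covers $Ae_\lambda$. Parts 1–3 give the three axioms of a polynomial highest weight category.

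Moreover, each $A_{\Gamma'}/A_\Gamma$ is generated as an ideal by the idempotent $e_\nu$. By (6), it is a direct sum of shifts of $(A/A_\Gamma)e_\nu$, which by (5) is free of finite rank over its polynomial endomorphism ring $R_\nu$. So these ideals form a polynomial heredity chain. ∎

**Remark.** In [LLM] the standard module is also presented as $Ae_\lambda/\sum_{i\in b_\lambda}A\,p(\lambda^i,\lambda)$. This agrees with $M(\lambda)$. Indeed, a basis monomial $w\in Ae_\lambda$ has top different from $\lambda$ exactly when some $i\in b_\lambda$ lies outside $J(w)$. By (3), this says that $w$ is a left multiple of $p(\lambda^i,\lambda)$.

## 4. Consequences

The proof of the main theorem is complete. We now derive the other principal results of [LLM].

### 4.1. The convolution algebra $\widetilde B$

The Gale dual $\mathcal V^\vee=(V^\perp,-\xi,-\eta)$ is an arrangement in the affine space

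$$W=\{y\in\mathbb R^n:\ x\mapsto\xi(x)+y\cdot x\text{ is constant on }V_\eta\}.$$

Its vertices are the vectors $y$ of (1), extended by zero, and duality exchanges $v$ and $y$ in (2). So $\mathcal V^\vee$ has the same set $\mathcal P$, with each $b_\lambda$ replaced by its complement [BLPW, Theorem 2.4 and Lemma 2.9].

By definition, $\widetilde B(\mathcal V^\vee)$ is spanned by symbols $w=t^rp_{\alpha\beta}$ with $\alpha,\beta\in\mathcal P$, multiplied by rule (3). A symbol is zero if the face

$$\Delta_\alpha^\vee\cap\Delta_\beta^\vee\cap\{y:y_i=0\text{ whenever }r_i>0\}$$

is empty, and the remaining symbols form a basis.

This face consists of the $y\in W$ that are supported on $J(w)$ and satisfy $\alpha_iy_i\ge0$ for all $i$. Any such $y$ has $y\cdot x\ge0$ on the chambers in $C(w)$, which forces $C(w)\subset\mathcal P$. Conversely, if $C(w)\subset\mathcal P$, the vector $y$ attached to the top of $w$ lies in the face.

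The two algebras thus have the same basis and the same multiplication. This recovers the isomorphism $\widetilde B(\mathcal V^\vee)\cong\widetilde A(\mathcal V)$ of [BLPW]. Gale duality is an involution, so over a field **every $\widetilde B(\mathcal V)$ is polynomial quasi-hereditary**, as in [LLM, Corollary 4.4].

### 4.2. Ext groups

The next result is [LLM, Theorem 5.2 and Corollary 5.5], stated for $A$. We use their resolution, which goes back to [BLPW, Theorem 5.24].

**Theorem C.** *Each $M(\alpha)$ has a linear projective resolution. For $\alpha,\lambda\in\mathcal P$, put $a=b_\alpha$, $b=b_\lambda$ and $D=D(\alpha,\lambda)$. Then $\operatorname{Ext}_A^j(M(\alpha),M(\lambda))$ vanishes unless*

$$a\setminus b\subset D,\qquad(b\setminus a)\cap D=\emptyset,\qquad j=|D\cap a|.$$

*In that case it is $q^{|D|-2j}\,\Bbbk[t_i:i\notin a\cup b]$.*

(The arXiv version of [LLM] prints the shift as $q^j$. The shift above is the one given by the complex in their Proposition 5.4.)

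*Proof.* For $S\subset a$, the chamber of $\alpha^S$ contains $v^\alpha$, so $\alpha^S\in\mathcal F$. Put $K=\bigoplus_{S\subset a}q^{|S|}Ae_{\alpha^S}$, with the summand $S$ in homological degree $|S|$. The differential from $S$ to $S\setminus\{i\}$ is right multiplication by $p(\alpha^S,\alpha^{S\setminus\{i\}})$, with the usual Koszul sign. The square relations make $K$ a complex.

Fix $\lambda$, and call $S$ *admissible* if $\alpha^S\in X_\lambda$, that is, if $S\cap b=D\cap b$. Admissible sets exist only when $(b\setminus a)\cap D=\emptyset$. They then form the cube of sets $(D\cap b)\cup S'$ with $S'\subset a\setminus b$.

Filter $K$ by the chain of ideals from Section 3. By (6), the layer for $\lambda$ has one copy of $M(\lambda)$ for each admissible $S$. By (3), its differential in direction $i\in a\setminus b$ is $\pm1$ if $i\in D$, and $\pm t_i$ otherwise. So the layer is acyclic unless $D$ misses both $a\setminus b$ and $b\setminus a$.

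If $D$ misses $b\setminus a$, then (1) and (2) give $\xi(v^\alpha)\le\xi(v^\lambda)$, with equality only if $\alpha=\lambda$. If $D$ misses $a\setminus b$, the reverse inequality holds. So only the layer $\lambda=\alpha$ has homology. That layer is $M(\alpha)$ in degree zero, so $K$ resolves $M(\alpha)$.

By (5), $\operatorname{Hom}_A(K,M(\lambda))$ has one copy of $R_\lambda$ for each admissible $S$. By (3), its differential in direction $i\in a\setminus b$ is $\pm t_i$ if $i\in D$, and $\pm1$ otherwise. So it is acyclic unless the first two conditions of the theorem hold. When they hold, it is the Koszul cochain complex of $R_\lambda$ on the variables $t_i$ with $i\in a\setminus b$. Its cohomology is $\Bbbk[t_i:i\notin a\cup b]$, located at the largest admissible set $S=D\cap a$. The generator has degree $|D(\alpha^S,\lambda)|-|S|=|D|-2|S|$. ∎

### 4.3. Strands algebras

Take $\Bbbk=\mathbb F_2$, and let $\mathcal V$ be *left cyclic*. This means that each of the subspaces $(\xi,\mathrm{id})(V)\subset\mathbb R^{1+n}$ and $V+\mathbb R\eta\subset\mathbb R^n$ has nonzero Plücker coordinates of a single sign, and that the point of $V_\eta\cap V^\perp$ has positive first coordinate.

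We use the following dictionary [LLM0, Definition 3.24 and Corollary 3.26]: every $k$-subset $S\subset\{1,\dots,n\}$ is the zero set of a vertex, and its sign vector is $i\mapsto(-1)^{|S\cap[1,i]|}$. Write $M_S$ for the corresponding standard module of $\widetilde B(\mathcal V)=\widetilde A(\mathcal V^\vee)$.

For subsets $S,T$ of equal size, the strands complex $\mathcal A(S,T)$ has as basis the bijections $\phi:S\to T$ with $\phi(s)\ge s$ for all $s$. Its differential is the sum of the swaps of two values of $\phi$ that lower the number of inversions by exactly one. Let $\mathcal A^{\rm st}(S,T)$ be the quotient of $\mathcal A(S,T)[U_1,\dots,U_n]$ by the relations $U_i\phi=0$ for every $i$ that is not a fixed point of $\phi$. These complexes are the idempotent components of the algebra $\mathcal A(\mathcal Z_n^{\rm st})$ of [LLM]. The opposite convention for the direction of strands exchanges $S$ and $T$.

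**Theorem D** ([LLM, Theorem 7.17]). *We have $H_*\mathcal A^{\rm st}(S,T)\cong\operatorname{Ext}^*(M_T,M_S)$. More precisely, put $h(i)=|S\cap[1,i]|-|T\cap[1,i]|$ and identify $U_i$ with $t_i$. Both sides are free of rank one over $\mathbb F_2[U_i:i\in S\cap T]$ if $h$ takes only the values $0$ and $1$. Otherwise both vanish.*

*Proof.* Apply Theorem C to $\mathcal V^\vee$, with $a=T^c$, $b=S^c$ and $D=\{i:h(i)\text{ is odd}\}$. The walk $h$ starts at $h(0)=0$, steps up on $S\setminus T=a\setminus b$, and steps down on $T\setminus S=b\setminus a$. The nonvanishing condition says that up-steps end at odd heights and down-steps end at even heights. Equivalently, $h$ stays in $\{0,1\}$. This proves the claim for Ext.

Next write $S=\{s_1<\dots<s_k\}$ and $T=\{s'_1<\dots<s'_k\}$. We claim that $H_*\mathcal A(S,T)$ is one-dimensional if

$$s_1\le s_1'<s_2\le s_2'<\dots<s_k\le s_k',\tag{7}$$

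and zero otherwise; compare [LOT, Proposition 4.2]. Under (7) there is exactly one $\phi$.

If (7) fails and $\mathcal A(S,T)\ne0$, then some interval $[s_j,s_{j+1})$ misses $T$. View $\mathcal A(S,T)$ as a subcomplex of the nilCoxeter dg algebra on $k$ strands, whose generators satisfy $\partial\sigma_j=1$ (see [DM]). Swapping $\phi(s_j)$ and $\phi(s_{j+1})$ preserves the condition $\phi(s)\ge s$, so this subcomplex is stable under precomposition with $\sigma_j$. Every cycle $c$ then equals $\partial(c\sigma_j)$. This proves the claim. Note that (7) holds exactly when $h$ stays in $\{0,1\}$ and vanishes on $S\cap T$.

Finally, $\mathcal A^{\rm st}(S,T)$ is a direct sum of complexes indexed by the monomials $U^r$ with support $Z\subset S\cap T$. The summand for $U^r$ has as basis the $\phi$ that fix $Z$ pointwise. Deleting these fixed strands identifies it with $\mathcal A(S\setminus Z,T\setminus Z)$. To check the differentials, observe two things.

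- Resolving an inversion that involves a fixed strand makes that strand move. So terms involving a strand in $Z$ vanish.
- Swapping an inverted pair $s<s'$ lowers the inversion number by exactly one unless some $m$ has $s<m<s'$ and $\phi(s')<\phi(m)<\phi(s)$. A fixed point $m$ never satisfies this, since $m<s'\le\phi(s')$.

Deleting $Z$ does not change $h$. So the summand for $U^r$ has homology $\mathbb F_2$ exactly when $h$ stays in $\{0,1\}$ and $Z$ contains $E=\{i\in S\cap T:h(i)=1\}$. Otherwise it is acyclic. When $h$ stays in $\{0,1\}$, the total homology is therefore $\big(\prod_{i\in E}U_i\big)\,\mathbb F_2[U_i:i\in S\cap T]$. ∎

As in [LLM], Theorem D makes no assertion about products.
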